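\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\T}{\mathcal{T}}
\newcommand{\torus}{S_{1,1}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\dth}{d_{\mathrm{Th}}}
\newcommand{\ep}{\epsilon}
\newcommand{\nm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}

\title{Matrix entries and envelopes of the Thurston metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

We give a short proof of the theorem of Dumas, Lenzhen, Rafi, and Tao
\cite[Theorem~1.1]{DLRT} that describes all geodesics of the Thurston
metric between two hyperbolic structures on the once-punctured torus
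$\torus$. The method is to compare holonomy matrices one entry at a
time, and the proof is complete at the end of Section~\ref{sec:env}.
The last two sections apply the same method to their theorems on short
curves and on infinitesimal rigidity.

\subsection*{Thurston's metric}

Let $\T(S)$ be the Teichm\"uller space of complete finite-area
hyperbolic structures on a surface $S$. Thurston \cite{Thu} gave it the
asymmetric metric
\[
 \dth(X,Y)=\log\sup_\alpha\frac{\ell_\alpha(Y)}{\ell_\alpha(X)},
\]
where $\alpha$ runs over essential simple closed curves, which we just
call \emph{curves}. He associated a \emph{maximally-stretched
lamination} $\Lambda(X,Y)$ to each pair $X\ne Y$, and a family of
\emph{stretch paths} to each complete geodesic lamination. These are
recalled in Section~\ref{sec:back}.

\subsection*{Envelopes}

The \emph{envelope} $E(X,Y)$ consists of the points that lie on some
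geodesic from $X$ to $Y$.

\begin{theorem}[{\cite[Theorem 1.1]{DLRT}}]\label{thm:env}
Let $X,Y\in\T(\torus)$.
\begin{enumerate}
\item $E(X,Y)$ is compact.
\item The map $(X,Y)\mapsto E(X,Y)$ is continuous for the Hausdorff
topology.
\item When $\Lambda(X,Y)$ is not a curve, there is only one geodesic
from $X$ to $Y$, and it is a segment of a stretch path.
\item When $\Lambda(X,Y)$ is a curve $\alpha$, the envelope is a
geodesic quadrilateral in which $X$ is the vertex opposite to $Y$. Its
sides are stretch segments along completions of chain-recurrent
laminations that properly contain $\alpha$.
\end{enumerate}
\end{theorem}

Here is the idea. If $(\ell,\tau)$ are Fenchel--Nielsen coordinates for
$\alpha$, put
\[
 P=\frac{2\log\coth(\ell/2)+\tau}{\ell},\qquad
 Q=\frac{2\log\coth(\ell/2)-\tau}{\ell}.
\]
We show that $\alpha$ realizes $\dth(X,Y)$ exactly when $P(Y)\le P(X)$
and $Q(Y)\le Q(X)$. The reason is that every curve is a product of
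nonnegative matrices, and $\sum u_j^K\le(\sum u_j)^K$ for $u_j\ge0$ and
$K\ge1$. The envelope is then the coordinate rectangle with corners $X$
and $Y$. The same comparison of matrices, made in bases given by a
continued fraction, handles laminations of irrational slope.

The proof in \cite{DLRT} computes the twist along a stretch path from
shearing coordinates. It then relies on Thurston's construction of
geodesics by concatenating stretch paths and on his semicontinuity
theorem for $\Lambda$ \cite[Theorems 8.5 and 8.4]{Thu}. Our proof of
Theorem~\ref{thm:env} has none of these steps. Of Thurston's theory of
Lipschitz maps it uses only the defining properties of the objects in
the statement.

\subsection*{Short curves}

Now let $S$ be any surface of finite type. Write $d_\alpha(X,Y)$ for
the relative twisting about $\alpha$, and put
$\Psi(u)=\frac1u\max(1,\log\frac1u)$.

\begin{theorem}[{\cite[Theorem 1.2]{DLRT}}]\label{thm:short}
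Let $\ep_0>0$, and let $X,Y\in\T(S)$ have no curves shorter than
$\ep_0$. Suppose that the curve $\alpha$ is a leaf of $\Lambda(X,Y)$ or
crosses one. If $m$ is its least length along a geodesic from $X$ to
$Y$, then $d_\alpha(X,Y)$ and $\Psi(m)$ agree up to additive and
multiplicative constants depending only on $S$ and $\ep_0$.
\end{theorem}

The proof cuts the geodesic at a single time and needs no analysis of
active intervals.

\subsection*{Rigidity}

The infinitesimal form of $\dth$ is the asymmetric norm
$\nm{v}_{\mathrm{Th}}=\sup_\alpha d\log\ell_\alpha(v)$.

\begin{theorem}[{\cite[Theorem 1.4]{DLRT}}]\label{thm:rigid}
Two points of $\T(\torus)$ have linearly isometric tangent spaces for
this norm exactly when an extended mapping class takes one to the other.
\end{theorem}

We measure each facet of the unit ball by the area it subtends, which is
an explicit function of the length of a curve. This replaces the
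estimates on earthquakes and train tracks in \cite{DLRT}. We do not
revisit the further results there on active intervals and pivots, or the
passage from infinitesimal to local rigidity.

\subsection*{Additional notes and references}

The constancy of $P$ or $Q$ on the sides of an envelope is equivalent to
the twist formulas of \cite[Section 5.1]{DLRT}. Our trace coordinates
are classical. The closest use of them is by Gu\'eritaud
\cite[Sections 2--3]{Gue}, who finds the sides of the cone of
lengthening deformations of a one-holed torus from the two limits
\eqref{eq:limits} and an induction over the Farey tree.
Proposition~\ref{prop:rational} is an analogue for finite deformations.
The norm on homology and its flatness in irrational directions are due
to McShane and Rivin \cite{MR1,MR2}; we prove the flatness estimate that
we need. Inequalities for entrywise powers and log-convexity are
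familiar for nonnegative matrices \cite{Kin,KO}, and convexity of length
in Fenchel--Nielsen coordinates is studied in \cite{BBFS}. Two ideas in
the last sections come from \cite{DLRT}: separating the times when a
curve is nearly parallel to $\Lambda$ from the others, and recognizing
curves by the sizes of their facets. The second was inspired there by
\cite{Gue}.

Bar-Natan \cite{BN} bounded the width of envelopes for the punctured
torus and the four-punctured sphere. For closed surfaces, Pan and Wolf
\cite{PW} described envelopes using harmonic maps, and Nolte \cite{Nol}
constructed flexible families of geodesics in Fenchel--Nielsen
coordinates. For rigidity in higher complexity see \cite{Pan,HOP}.

\section{Background}\label{sec:back}

\subsection{Stretched laminations}

The function $\dth$ is continuous, and its symmetrization induces the
topology of $\T(S)$. A path $X_t$ is a \emph{geodesic} if
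$\dth(X_s,X_t)=t-s$ for $s<t$.

Say that a geodesic lamination $\lambda$ is \emph{$K$-stretched} from
$X$ to $Y$ if a $K$-Lipschitz map from a neighborhood of $\lambda$ in
$X$ to $Y$, compatible with the markings, takes each leaf to the
corresponding leaf and multiplies its arc length by $K$. The length of
any measured lamination supported in $\lambda$ is then multiplied by
$K$. We use the following from \cite[Sections 4 and 8]{Thu}.
\begin{itemize}
\item For $X\ne Y$, the lamination $\Lambda(X,Y)$ is the largest
chain-recurrent lamination that is $e^{\dth(X,Y)}$-stretched from $X$ to
$Y$. It is nonempty.
\item Let $\lambda$ be complete, meaning that its complementary regions
are ideal triangles. Through each point there is a stretch path
$(X_t)_{t\in\RR}$ along $\lambda$. For $s<t$, the lamination $\lambda$
is $e^{t-s}$-stretched by a map defined on all of $X_s$, with target
$X_t$. In particular the path is a geodesic if $\lambda$ contains a
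compactly supported measured lamination.
\end{itemize}

\subsection{Curves and laminations on the punctured torus}

Let $H=H_1(\torus;\RR)$. Up to sign, the elements of $H$ are the
compactly supported measured laminations, and the primitive integral
classes are the curves. A \emph{basis} will mean a basis
$(\alpha,\beta)$ of $H_1(\torus;\ZZ)$. We represent it by free
generators of $\pi_1(\torus)$ with the same names. For $n\ge0$, the
curve $m\alpha+n\beta$ is represented by a word with $|m|$ letters
$\alpha^{\pm1}$ and $n$ letters $\beta$ \cite{OZ}.

The nonempty chain-recurrent laminations are the curves, the supports of
classes of irrational slope, and two further laminations $\alpha_0^\pm$
for each curve $\alpha$ \cite{BZ}. Here $\alpha_0^\pm$ is the Hausdorff
limit of the curves $\beta\pm n\alpha$ as $n\to\infty$. It consists of
$\alpha$ and one spiraling leaf.

By \cite{MR1}, the half-length $\nm{\mu}_X=\ell_\mu(X)/2$ is a norm on
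$H$. Thus
\[
 e^{\dth(X,Y)}=\max_{\mu\ne0}\ \nm{\mu}_Y/\nm{\mu}_X .
\]
We call $\mu$ \emph{extremal} for $(X,Y)$ if it attains this maximum.

\subsection{Coordinates}

Fix a basis $(\alpha,\beta)$. By Fricke's theorem (see \cite{Gol}),
holonomy identifies $\T(\torus)$ with the pairs
$A,B\in\mathrm{SL}_2(\RR)$ with traces greater than $2$ and
$\tr[A,B]=-2$, up to conjugation in $\mathrm{GL}_2(\RR)$. If
$A=\mathrm{diag}(e^x,e^{-x})$, then
$\tr[A,B]=2-4B_{12}B_{21}\sinh^2x$. So each point has a unique
representative
\begin{equation}\label{eq:AB}
 A=\begin{pmatrix}e^x&0\\0&e^{-x}\end{pmatrix},\quad
 B=\begin{pmatrix}e^p&1/\sinh x\\1/\sinh x&e^q\end{pmatrix},\qquad
 x>0,\quad p+q=2\log\coth x .
\end{equation}
Here $x=\nm\alpha$, and $(2x,p-q)$ are the Fenchel--Nielsen coordinates,
up to the sign of the twist. From
$2\cosh\nm{\beta+n\alpha}=\tr BA^n=e^{p+nx}+e^{q-nx}$ we get
\begin{equation}\label{eq:limits}
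 p=\lim_{n\to\infty}\bigl(\nm{\beta+n\alpha}-n\nm\alpha\bigr),\qquad
 q=\lim_{n\to\infty}\bigl(\nm{\beta-n\alpha}-n\nm\alpha\bigr).
\end{equation}
Set $P=p/x$ and $Q=q/x$. The sum $P+Q=(2\log\coth x)/x$ is a decreasing
diffeomorphism of $(0,\infty)$ as a function of $x$. Hence $(P,Q)$ is a
diffeomorphism from $\T(\torus)$ onto the half-plane $P+Q>0$.

\section{Envelopes in $\T(\torus)$}\label{sec:env}

\subsection{Rational slopes}

We begin with the comparison on which everything rests.

\begin{lemma}\label{lem:compare}
Let $K\ge1$ and $\ep\ge0$. Suppose that each matrix entry in
\eqref{eq:AB} for $Y$ is at most $e^\ep$ times the $K$-th power of the
same entry for $X$. Then for all $m,n\in\RR$,
\[
 \nm{m\alpha+n\beta}_Y\le K\nm{m\alpha+n\beta}_X+\ep(|m|+|n|).
\]
\end{lemma}

\begin{proof}
By homogeneity and continuity we may assume that $m\alpha+n\beta$ is a
curve with $n\ge0$. Its holonomy $W$ is a product of $N=|m|+n$ matrices
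$A^{\pm1}$ and $B$. So $\tr W^j$ is a sum of products of $jN$ entries
from \eqref{eq:AB}, all nonnegative. Since
$\sum u_i^K\le(\sum u_i)^K$, we have
$\tr W_Y^j\le e^{\ep jN}(\tr W_X^j)^K$. Now use
$\nm{m\alpha+n\beta}=\lim_j\frac1j\log\tr W^j$.
\end{proof}

\begin{proposition}\label{prop:rational}
The curve $\alpha$ is extremal for $(X,Y)$ if and only if
$P(Y)\le P(X)$ and $Q(Y)\le Q(X)$.
\end{proposition}

\begin{proof}
Write $x=x(X)$ and $Kx=x(Y)$. The two inequalities say that
$p(Y)\le Kp(X)$ and $q(Y)\le Kq(X)$. If $\alpha$ is extremal, then
$\nm\cdot_Y\le K\nm\cdot_X$, and they follow from \eqref{eq:limits}.

Conversely, assume they hold. Then $K\ge1$, because $P+Q$ decreases with
$x$. The function $e^{-x}\sinh x$ is increasing and less than $1$, so
\[
 e^{-Kx}\sinh Kx\ \ge\ e^{-x}\sinh x\ \ge\ (e^{-x}\sinh x)^K .
\]
Thus $1/\sinh Kx\le(1/\sinh x)^K$. Lemma~\ref{lem:compare} now applies
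with $\ep=0$ and gives $\nm\cdot_Y\le K\nm\cdot_X$.
\end{proof}

The next lemma will identify the coordinate lines with stretch paths.

\begin{lemma}\label{lem:spiral}
If $\alpha_0^+$ is $K$-stretched from $X$ to $Y$, then $x(Y)=Kx(X)$ and
$P(Y)=P(X)$. The same holds for $\alpha_0^-$ with $Q$ in place of $P$.
\end{lemma}

\begin{proof}
Replacing $\alpha$ by $-\alpha$ exchanges the two statements, so we
prove the first. Work in the upper half-plane $\HH$, and let $z$ be a
point of the imaginary axis, which is the axis of $A$. The upper left
entry of $A^nBA^n$ is $e^{2nx+p}$, and the other entries stay bounded as
$n\to\infty$. This remains true after the diagonal conjugation that
moves $z$ to $i$. Since $2\cosh d_\HH(i,Mi)$ is the sum of the squares
of the entries of $M$,
\begin{equation}\label{eq:spiral}
 d_\HH(A^{-n}z,BA^nz)=4nx+2p+o(1).
\end{equation}
The axes of $BA^n$ converge to the geodesic $\delta$ from $0$ to
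$B(\infty)$, so $\delta$ covers a leaf of $\alpha_0^+$. The points
$A^{-n}z$ and $BA^nz$ go to infinity along geodesics asymptotic to
$\delta$, so their distances to $\delta$ tend to zero.

The equivariant lift $F$ of the stretching map is Lipschitz on a uniform
neighborhood of $\delta$ and multiplies distances along $\delta$ by $K$.
It therefore multiplies the distance in \eqref{eq:spiral} by $K$, up to
$o(1)$. As $F(z)$ lies on the axis of $A_Y$, we can also apply
\eqref{eq:spiral} to $Y$ and $F(z)$. This gives
\[
 4n\,x(Y)+2p(Y)=K\bigl(4n\,x(X)+2p(X)\bigr)+o(1).
\]
Hence $x$ and $p$ are both multiplied by $K$.
\end{proof}

\subsection{Irrational slopes}\label{sub:irr}

Between two long and nearly parallel basis vectors, the norm is almost
linear.

\begin{lemma}\label{lem:flat}
If $x,p\ge1$, then for all $s\ge0$ the quantity
$R_s=\nm{s\alpha+\beta}-(sx+p)$ satisfies $0\le R_s\le7e^{-2x-2p}$.
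\end{lemma}

\begin{proof}
As a function of $s$, it is convex and tends to $0$ along the positive
integers. So $0\le R_s\le R_0$. By convexity of $\cosh$,
\[
 2R_0\sinh p\le2\cosh\nm\beta-2\cosh p=e^q-e^{-p}=e^{-p}/\sinh^2x .
\]
Thus $R_0\le4(1-e^{-2})^{-3}e^{-2x-2p}\le 7e^{-2x-2p}$.
\end{proof}

Fix a Euclidean norm $|\cdot|$ on $H$. For a given $X$, any two nonzero
vectors $u,w$ that make a small enough angle satisfy
\begin{equation}\label{eq:narrow}
 \nm{u+w}_X\ge\nm u_X+\tfrac12\nm w_X .
\end{equation}
Indeed, we can write $w=tu+w'$ with $t>0$ and $\nm{w'}\le\nm w/4$, and
then $\nm{u+w}\ge(1+t)\nm u-\nm{w'}\ge\nm u+\nm w-2\nm{w'}$.

Let $\mu\in H$ have irrational slope. Consecutive convergents of this
slope give bases $(\alpha_k,\beta_k)$ whose vectors tend to infinity and
whose directions tend to that of $\mu$ from opposite sides. After
exchanging $\alpha_k$ and $\beta_k$ if necessary, $\mu$ is a positive
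multiple of $r_k\alpha_k+\beta_k$ with $r_k\ge1$. Put
$N_k=|\alpha_k|+|\beta_k|$, and call a sequence \emph{negligible} if it
is $O(e^{-cN_k})$ for some $c>0$. We use the coordinates \eqref{eq:AB}
of these bases and drop the index $k$ from $\alpha$, $\beta$, $r$.

At any fixed point of $\T(\torus)$ we have $x=\nm\alpha$, and
$p\ge\nm\beta/2$ for large $k$ by \eqref{eq:limits} and
\eqref{eq:narrow}. So $R_s$ is negligible, uniformly in $s\ge0$. Note
also that a fixed class in $H$ has coefficients $O(N_k)$ in the $k$-th
basis, by Cramer's rule.

\begin{proposition}\label{prop:irrational}
Let $\mu$ have irrational slope. Given $X$ and $K\ge1$, there is at most
one $Y$ such that $\dth(X,Y)=\log K$ and $\mu$ is extremal for $(X,Y)$.
\end{proposition}

\begin{proof}
For such a $Y$, the function
$s\mapsto K\nm{s\alpha+\beta}_X-\nm{s\alpha+\beta}_Y$ is nonnegative and
vanishes at $s=r\ge1$. On $[0,\infty)$ it is within a negligible $\ep$
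of $as+b$, where
\[
 a=Kx(X)-x(Y),\qquad b=Kp(X)-p(Y).
\]
Letting $s\to\infty$ gives $a\ge0$, and then
\begin{equation}\label{eq:squeeze}
 -\ep\le b\le a+b\le ar+b\le\ep .
\end{equation}
So $a$ and $b$ are negligible.

If $Y'$ is a second such point, it follows that $x$ and $p$ differ
negligibly between $Y$ and $Y'$. So do the logarithms of all nonzero
entries in \eqref{eq:AB}, since these are Lipschitz functions of $(x,p)$
on $x\ge1$. Apply Lemma~\ref{lem:compare} with exponent $1$, in both
directions. For fixed $\gamma\in H$ it bounds
$\bigl|\nm\gamma_Y-\nm\gamma_{Y'}\bigr|$ by $O(N_k)$ times a negligible
sequence. Letting $k\to\infty$ shows that the two norms agree, so
$Y=Y'$.
\end{proof}

\subsection{Structure of envelopes}

\begin{proof}[Proof of Theorem \ref{thm:env}]
The envelope is contained in
\[
 D(X,Y)=\{Z:\dth(X,Z)+\dth(Z,Y)=\dth(X,Y)\}.
\]
Length ratios multiply. So if $\mu$ is extremal for $(X,Y)$, then
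$Z\in D(X,Y)$ exactly when $\mu$ is extremal for both $(X,Z)$ and
$(Z,Y)$. If $X=Y$, then $E(X,Y)=D(X,Y)=\{X\}$. Otherwise $\Lambda(X,Y)$
supports a measured lamination, which is extremal.

Suppose first that this is a class $\mu$ of irrational slope. Let $X_t$
be the stretch path with $X_0=X$ along any completion of $\Lambda(X,Y)$.
Then $\mu$ is extremal for $(X,X_t)$ for all $t\ge0$. By
Proposition~\ref{prop:irrational}, each $Z\in D(X,Y)$, including $Y$,
equals $X_{\dth(X,Z)}$. So $E(X,Y)=D(X,Y)$ is the stretch segment from
$X$ to $Y$.

Suppose next that a curve $\alpha$ is extremal. By
Proposition~\ref{prop:rational}, in the coordinates $(P,Q)$ we have
\begin{equation}\label{eq:rectangle}
 D(X,Y)=[P(Y),P(X)]\times[Q(Y),Q(X)].
\end{equation}
The same proposition shows that any path on which $P$ and $Q$ are
nonincreasing is a geodesic when parameterized by $\log x$. So again
$E(X,Y)=D(X,Y)$. By Lemma~\ref{lem:spiral}, a stretch path along any
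completion of $\alpha_0^+$ fixes $P$ and multiplies $x$ by $e^t$. These
paths are therefore the level lines of $P$, traversed with $Q$
decreasing. Likewise $\alpha_0^-$ gives the level lines of $Q$.

If $\Lambda(X,Y)=\alpha_0^\pm$, then by Lemma~\ref{lem:spiral} the
rectangle \eqref{eq:rectangle} degenerates to a stretch segment.
Conversely, if it degenerates, then $Y$ lies ahead of $X$ on one of
these stretch paths, so $\Lambda(X,Y)$ contains $\alpha_0^+$ or
$\alpha_0^-$. Hence the rectangle is nondegenerate when
$\Lambda(X,Y)=\alpha$. This proves (i), (iii), and (iv).

For (ii), let $X_j\to X$ and $Y_j\to Y$. On the union of the sets
$E(X_j,Y_j)$ the function $\dth(X,\cdot)$ is bounded. So, for a fixed
basis, $\tr A$ and $\tr B$ are bounded there, and $x,p,q$ are bounded
above. The relation $p+q=2\log\coth x>0$ then bounds $p,q$ below and
keeps $x$ away from $0$. Thus the union is relatively compact. By
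continuity of $\dth$, every limit point of a sequence
$Z_j\in E(X_j,Y_j)$ lies in $D(X,Y)=E(X,Y)$.

It remains to obtain each $Z\in E(X,Y)$ as the limit of such a sequence.
If $\Lambda(X,Y)$ is a curve, the inequalities of
Proposition~\ref{prop:rational} are strict. They persist for large $j$,
and the rectangles \eqref{eq:rectangle} converge. In all other cases,
$Z$ is the only point of $E(X,Y)$ at its distance $t$ from $X$. Choose
$Z_j$ on a geodesic from $X_j$ to $Y_j$, at distance
$\min(t,\dth(X_j,Y_j))$ from $X_j$. The only possible limit point of
this sequence is $Z$.
\end{proof}

\section{Twisting along a geodesic}

In this section $S$ is any surface of finite type. We write
$u\lesssim w$ for $u\le Cw$. All implicit constants depend only on $S$
and $\ep_0$.

\subsection{Twisting and angles}

In the annular cover associated to $\alpha$, a simple geodesic $\omega$
that crosses $\alpha$ has a lift crossing the core. A hyperbolic
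structure also determines such an arc, namely a perpendicular to the
core. The twisting $d_\alpha(\cdot,\cdot)$ is the intersection number of
two of these arcs. Up to a bounded additive error, it is well defined
and satisfies the triangle inequality. If $\omega$ crosses $\alpha$ at
angle $\theta$ on $Z$, then
\begin{equation}\label{eq:twist}
 d_\alpha(Z,\omega)=\frac{L}{\ell_\alpha(Z)}+O(1),\qquad
 \cosh\frac L2=\frac1{\sin\theta},
\end{equation}
since $L$ is the length of the projection of a lift of $\omega$ to the
lift of $\alpha$ that it crosses. See \cite[Section~3]{Min}.

\begin{lemma}\label{lem:upper}
If $\ell_\alpha(W)\ge\frac12e^{\dth(Z,W)}\ell_\alpha(Z)$, then
$d_\alpha(Z,W)\lesssim1+\Psi(\ell_\alpha(Z))$.
\end{lemma}

\begin{proof}
Some curve $\beta$ crossing $\alpha$ has
$\ell_\beta(Z)/\ell_\alpha(Z)\lesssim\Psi(\ell_\alpha(Z))$. To find it,
take a pants decomposition of $Z$ of bounded length \cite{Bus}. If
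$\alpha$ crosses one of its curves, use that curve. Otherwise $\alpha$
belongs to the decomposition, and we use the shortest curve crossing
$\alpha$ in the adjacent pants. That curve traverses the collar of
$\alpha$ at most twice and has length
$\lesssim\max(1,\log(1/\ell_\alpha(Z)))$.

Closed geodesics on a hyperbolic surface that cross at angle $\theta$
satisfy
\[
 \sinh(\ell_\alpha/2)\sinh(\ell_\beta/2)\sin\theta\ge1
\]
by \cite[Theorem~11.6.8]{Bea}. So \eqref{eq:twist} gives
$L\le\ell_\alpha+\ell_\beta$ and
$d_\alpha(\cdot,\beta)\le\ell_\beta/\ell_\alpha+O(1)$ on both $Z$ and
$W$. By hypothesis, the ratio $\ell_\beta/\ell_\alpha$ on $W$ is at most
twice its value on $Z$. Apply the triangle inequality.
\end{proof}

Let $(X_t)_{0\le t\le T}$ be a geodesic from $X$ to $Y$, and put
$y_t=\ell_\alpha(X_t)/2$. Suppose that $\alpha$ crosses a leaf $\omega$
of $\Lambda(X,Y)$, and fix oriented lifts of the two that cross.
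Normalize the universal cover of each $X_t$ so that the lift of $\omega$
is $r\mapsto z_r=ie^r$ and the crossing is at $i$. After a reflection if
necessary, the holonomy of $\alpha$ is
\[
 G=\begin{pmatrix}a&\sigma\\ \sigma&b\end{pmatrix},\qquad
 a,b=\cosh y\pm\cos\theta\sinh y,\qquad \sigma=\sin\theta\sinh y>0 .
\]
The following is a converse to Lemma~\ref{lem:compare}.

\begin{lemma}\label{lem:entries}
For $s<t$ and $K=e^{t-s}$, each entry of $G_t$ is at most the $K$-th
power of the same entry of $G_s$.
\end{lemma}

\begin{proof}
For any $Z,W$ there is an \emph{optimal} map $Z\to W$, that is, an
$e^{\dth(Z,W)}$-Lipschitz map compatible with the markings. Every
optimal map stretches $\Lambda(Z,W)$ by this factor; see
\cite[Section~8]{Thu} and \cite[Section~9]{GK}. A composition of optimal
maps $X\to X_s\to X_t\to Y$ is optimal, so each factor stretches
$\omega$ by its full Lipschitz constant. The middle factor thus has a
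$K$-Lipschitz lift $F$ with $FG_s=G_tF$ and $F(z_r)=z_{Kr+c}$ for some
$c$. Summing squares of entries as in Lemma~\ref{lem:spiral} gives
\[
 2\cosh d_\HH(z_r,Gz_{r'})=a^2e^{r'-r}+b^2e^{r-r'}+2\sigma^2\cosh(r+r').
\]
Since $2\cosh Kd\le(2\cosh d)^K$, the value of this expression for $G_t$
at $(Kr+c,Kr'+c)$ is at most the $K$-th power of its value for $G_s$ at
$(r,r')$. Letting $r'=-r\to\pm\infty$ gives $a_t\le a_s^K$ and
$b_t\le b_s^K$. Letting $r'=r\to\pm\infty$ gives
$e^{\pm c}\sigma_t\le\sigma_s^K$ for both signs.
\end{proof}

\subsection{The minimum length}

\begin{proof}[Proof of Theorem \ref{thm:short}]
The function $\Psi$ is decreasing, and it changes by a bounded factor
when its argument does. If $\alpha$ is a leaf of $\Lambda(X,Y)$, then
$y_t=e^ty_0$. In this case $\Psi(m)$ is bounded, and so is
$d_\alpha(X,Y)$ by Lemma~\ref{lem:upper}.

Now let $\alpha$ cross a leaf $\omega$. Let $s$ be the first time at
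which $\min(a,b)\le e^{-y/2}$, or $s=T$ if there is none. We always have
$\min(a,b)\ge e^{-y}$, so Lemma~\ref{lem:entries} gives
\begin{equation}\label{eq:after}
 y_t\ge\tfrac12e^{t-s}y_s\qquad(s\le t\le T).
\end{equation}
If $s>0$, then throughout $[0,s]$ we have
\[
 e^{-y/2}\le\min(a,b)=e^{-y}+(1-|\cos\theta|)\sinh y
 \le e^{-y}+\sin^2\theta\,\sinh y .
\]
Using $1-e^{-2y}\le4(1-e^{-y/2})$, we find
$\sin^2\theta\ge\frac12e^{-3y/2}$, and so $\sin\theta\ge\frac12e^{-y}$.
Hence, when $s>0$,
\begin{equation}\label{eq:before}
 d_\alpha(X_t,\omega)\lesssim1+\frac1{y_t}
 \quad\text{and}\quad
 \sigma_t\ge\frac{1-e^{-2y_t}}4\qquad(0\le t\le s).
\end{equation}

For the upper bound, \eqref{eq:before} gives
$d_\alpha(X,X_s)\lesssim1+1/m$, which is trivially true if $s=0$. By
\eqref{eq:after} and Lemma~\ref{lem:upper},
$d_\alpha(X_s,Y)\lesssim1+\Psi(m)$. Thus
$d_\alpha(X,Y)\lesssim1+\Psi(m)$.

For the lower bound we may assume that $m$ is small in terms of $\ep_0$.
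We claim that $y_s\lesssim m$. Let the minimum be attained at time $u$.
If $u\ge s$, the claim follows from \eqref{eq:after}. If $u<s$, then
$\sigma_u\le\sinh(m/2)<1$, so $\sigma_s\le\sigma_u$ by
Lemma~\ref{lem:entries}, and the claim follows from \eqref{eq:before}.

Since $y_0\ge\ep_0/2$, the claim forces $s>0$. So
$d_\alpha(X,\omega)=O(1)$ by \eqref{eq:before}. With $K=e^{T-s}$ we have
$y_T\le Ky_s$ and $\sigma_T\le(\sinh y_s)^K$, where $\sinh y_s<1$.
Therefore \eqref{eq:twist} gives
\[
 d_\alpha(Y,\omega)+O(1)\ \ge\ \frac1{y_T}\log\frac{\sinh y_T}{\sigma_T}
 \ \ge\ \frac{\log\sinh y_T}{y_T}+\frac1{y_s}\log\frac1{\sinh y_s}.
\]
The first term on the right is bounded below, because $y_T\ge\ep_0/2$.
The second is at least a constant multiple of $\Psi(m)$. Thus
$\Psi(m)\lesssim1+d_\alpha(X,Y)$.
\end{proof}

\section{The Thurston norm and rigidity}

We return to the punctured torus. By \cite[Theorem~5.1]{Thu}, the map
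$[\mu]\mapsto d_X\log\ell_\mu$ embeds the circle $\mathbf P(H)$ as the
boundary of the convex body dual to the unit ball of
$\nm\cdot_{\mathrm{Th}}$. So the support lines of that ball are the
lines $d\log\ell_\mu=1$, in the cyclic order of $\mathbf P(H)$. Let
$F_X(\mu)$ be the set where the line for $\mu$ meets the ball. A dot
denotes the derivative along a tangent vector $v$.

\subsection{Facets of the unit ball}

We first record the infinitesimal forms of
Propositions~\ref{prop:rational} and~\ref{prop:irrational}.

\begin{lemma}\label{lem:facets}
For a curve $\alpha$ we have
$F_X(\alpha)=\{v:\dot x=x,\ \dot p\le p,\ \dot q\le q\}$. If $\mu$ has
irrational slope, then $F_X(\mu)$ is a point.
\end{lemma}

\begin{proof}
If $v\in F_X(\alpha)$, then $\dot x=x$ and $d\nm\gamma(v)\le\nm\gamma$
for all $\gamma\neq0$. The formula for $\tr BA^n$ shows that the limits
\eqref{eq:limits} hold locally in $C^1$, so $\dot p\le p$ and
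$\dot q\le q$. Conversely, the three conditions give
$\dot P,\dot Q\le0$. Apply Proposition~\ref{prop:rational} along the
straight ray with velocity $v$ in the coordinates $(P,Q)$, and
differentiate at $X$. This gives $v\in F_X(\alpha)$.

For irrational $\mu$ we use the bases of Section~\ref{sub:irr}. The
nonzero entries in \eqref{eq:AB} are log-convex functions of $(x,p)$.
Sums and products preserve log-convexity, so the traces in the proof of
Lemma~\ref{lem:compare} are log-convex. It follows that $R_s$ is convex
in $(x,p)$. By Lemma~\ref{lem:flat}, it is negligible on the square of
side $2$ centered at $(x(X),p(X))$. So its partial derivatives at $X$
are negligible, uniformly in $s\ge0$.

Let $v\in F_X(\mu)$. Both $\dot x$ and $d\nm\beta(v)=\dot p+\dot R_0$
are $O(N_k)$, because $\nm{\pm v}_{\mathrm{Th}}$ are finite. Hence
$\dot p=O(N_k)$, and $\dot R_s$ is negligible. The function
$s\mapsto\nm{s\alpha+\beta}-d\nm{s\alpha+\beta}(v)$ is nonnegative,
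vanishes at $r$, and differs negligibly from $(x-\dot x)s+(p-\dot p)$ on
$[0,\infty)$. As in \eqref{eq:squeeze}, $x-\dot x$ and $p-\dot p$ are
negligible.

If $w$ is the difference of two points of $F_X(\mu)$, then $dx(w)$ and
$dp(w)$ are therefore negligible. For a fixed curve $\gamma$,
Lemma~\ref{lem:compare} shows that $\nm\gamma$ is $O(N_k)$-Lipschitz in
$(x,p)$ on $x\ge1$. Letting $k\to\infty$ gives $d\nm\gamma(w)=0$ for
every $\gamma$, so $w=0$.
\end{proof}

Since $\dot p+\dot q=-4\dot x/\sinh2x$, the set $F_X(\alpha)$ is a
segment on which $\dot p$ ranges over an interval of length
$2\log\coth x+4x/\sinh2x$. Thus the \emph{facets} of the ball, that is,
the maximal segments in its boundary, correspond exactly to the curves.
The triangle spanned by $F_X(\alpha)$ and the origin has area
\[
 \Phi(x)=x\Bigl(\log\coth x+\frac{2x}{\sinh2x}\Bigr)
\]
with respect to $|dx\wedge dp|=\frac14|d\ell\wedge d\tau|$. By Wolpert's
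formula \cite{Wol}, this area element is a fixed multiple of the
Weil--Petersson one, so it does not depend on the basis. Note that
$(\log\Phi)'(x)\to-2$ as $x\to\infty$.

\subsection{Linear isometries}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Extended mapping classes preserve the norm, which gives one implication.
For the other, consider a linear isometry from the tangent space at $X$
to the one at $Y$. It multiplies areas by some $c>0$ and takes facets to
facets. So it induces a bijection $\gamma\mapsto\gamma^*$ of the set of
curves, preserving or reversing the cyclic order, with
\[
 \Phi(\nm{\gamma^*}_Y)=c\,\Phi(\nm\gamma_X).
\]
This bijection extends to a homeomorphism of $\mathbf P(H)$. Choose
$x_0$ so that $(\log\Phi)'\le-1$ on $[x_0,\infty)$. With finitely many
exceptions, curves have $\nm\gamma_X\ge x_0$ and
$\nm{\gamma^*}_Y\ge x_0$. For such curves,
\begin{equation}\label{eq:order}
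 \nm\gamma_X<\nm\eta_X\iff\nm{\gamma^*}_Y<\nm{\eta^*}_Y,
 \qquad
 \bigl|\nm{\gamma^*}_Y-\nm\gamma_X\bigr|\le|\log c| .
\end{equation}
Take an open arc $I\subset\mathbf P(H)$ that avoids the exceptions.
Orient the curves in $I$ to lie in one convex cone, and do the same for
its image $I^*$. Make $I$ so short that \eqref{eq:narrow} holds on the
first cone for $X$ and on the second for $Y$.

In either cone, the order of lengths detects bases. If $(\alpha,\beta)$
is a basis, then by \eqref{eq:narrow} every curve strictly between
$\alpha$ and $\beta$ is longer than both, and $\alpha+\beta$ is the
unique shortest such curve. If distinct curves $\alpha,\beta$ do not
form a basis, then the triangle with vertices $0,\alpha,\beta$ contains
a further lattice point. Its direction gives a curve strictly between
them of norm at most $\max(\nm\alpha,\nm\beta)$.

By \eqref{eq:order}, each basis $(\alpha,\beta)$ in $I$ therefore goes
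to a basis, and $(\alpha+\beta)^*=\alpha^*+\beta^*$. Fix one such basis.
Every curve between $\alpha$ and $\beta$ is reached by repeatedly
replacing one vector of the basis by the sum of the two. So
$(m\alpha+n\beta)^*=m\alpha^*+n\beta^*$ for all coprime $m,n\ge0$. The
continuous homogeneous function
\[
 (m,n)\longmapsto\nm{m\alpha^*+n\beta^*}_Y-\nm{m\alpha+n\beta}_X
\]
is bounded on these pairs by \eqref{eq:order}, so it vanishes on the
whole quadrant. By \eqref{eq:limits}, the coordinates $(x,p)$ of $X$ in
the basis $(\alpha,\beta)$ equal those of $Y$ in the basis
$(\alpha^*,\beta^*)$. The two surfaces thus have the same holonomy
matrices \eqref{eq:AB}. They are isometric, and so they differ by an
extended mapping class.
\end{proof}

\end{document}
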